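\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\impl}{\supset}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Nat}{\mathbb N}
\newcommand{\DNP}{\mathsf{DNPEIRCE}}

\begin{document}
\title{A Growth Law for Proofs in Intuitionistic Implicational Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
From a finite representation of proof search one can tell whether an implicational formula has finitely many normal proofs and, if so, count them. We treat the case of infinitely many. Let $s(n)$ be the number of long normal inhabitants of size at most $n$ of an inhabited simple type. We prove that $s(n)^{1/n}$ is always asymptotic to a positive constant times a power of $n$, divided by finitely many powers of iterated logarithms. The exponents are rational and computable in polynomial space, and the constant is a computable real. We determine exactly which sequences of exponents occur; in particular, logarithms iterated to any depth are needed. The law is proved for arbitrary finite grammars with variable binding. We also show that the analysis cannot be sharpened to the order of magnitude of $s(n)$ itself: already for types of rank $3$, it is undecidable whether $s(n)=O(\lfloor n/2\rfloor!)$.
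\end{abstract}

\section{Introduction}

Under the Curry--Howard correspondence, the normal proofs of an implicational formula are the long normal inhabitants of a simple type, and it makes sense to ask how many there are. Esp\'irito Santo, Matthes and Pinto \cite{ESMP} gather them into one object, the \emph{solution space}. They show that it has a finite description, in which repeated hypotheses are handled by an operation called \emph{decontraction}. Their programme is to answer questions about proofs by analysing this description. For counting, the answer obtained in that programme \cite{ESMP19} is the one that goes back to Ben-Yelles \cite{BY}: the number of proofs is a computable element of $\Nat\cup\{\infty\}$.

The value $\infty$ hides great differences, which appear when proofs are counted by size. If contexts stay bounded during the search, the proofs form a regular tree language, and the theory of algebraic generating functions applies \cite{FS}. In general contexts grow, and each new copy of a hypothesis adds an alternative to later choices. The count can then be superexponential, and its generating function diverges.

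We show that there is nevertheless one law for all formulas. Let $s_A(n)$ be the number of proofs of size at most $n$ of a provable formula $A$, and let $\log_j$ be the $j$-fold iterated natural logarithm. Then
\begin{equation}\label{eq:law}
s_A(n)^{1/n}\;\sim\;C\,\frac{n^{\alpha_0}}{(\log n)^{\alpha_0-\alpha_1}\,(\log_2 n)^{\alpha_1-\alpha_2}\cdots(\log_h n)^{\alpha_{h-1}-\alpha_h}}
\end{equation}
for a real $C>0$ and rationals $\alpha_0\ge\dots\ge\alpha_h\ge0$. The contributions of this paper are:
\begin{enumerate}
\item The law \eqref{eq:law}, with exponents computable in polynomial space and a computable constant (Theorem~\ref{thm:sequents}). It is an instance of a theorem on all finite grammars with binding (Theorem~\ref{thm:main}).
\item The exact range of the exponents: they occur for some formula if and only if $\alpha_0\le1$ and $\alpha_h<1$ (Theorem~\ref{thm:range}).
\item A limit to this kind of analysis: it is undecidable whether one formula has, up to a constant factor, at most as many proofs as another. The second formula can be fixed to be the double negation of Peirce's law (Theorem~\ref{thm:undec}).
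\end{enumerate}

The logarithms have the following origin. A family of proofs becomes large by making many copies of a hypothesis and then choosing among them. Suppose that making a copy is less profitable, by a power of $n$, than the best use of the same amount of size. Then about $n/\log n$ copies are worth making. A construction that relies on these copies may in turn be behind the best one by a power of $\log n$. It is then worth using about $n/\log_2 n$ times, and so on. The main work is to show that arbitrary proofs, in which many branches accumulate hypotheses of their own, do no better than this, even by an exponential factor.

Section~\ref{sec:background} fixes the calculus. Section~\ref{sec:grammars} represents its solution spaces by grammars with counters. Section~\ref{sec:schedules} reduces counting to an optimization problem along a single branch, and Section~\ref{sec:law} solves that problem. Section~\ref{sec:applications} determines which laws occur and proves the undecidability result. Section~\ref{sec:final} discusses related and future work.

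\section{Background}\label{sec:background}

\subsection{Long normal forms}

We use the calculus of \cite{ESMP}. Every formula is uniquely of the form $\vec A\impl p$, that is, $A_1\impl\cdots\impl A_k\impl p$ with $k\ge0$ and $p$ an atom. Atoms have rank $0$, and for $k>0$ the rank of $\vec A\impl p$ is one more than the largest rank of the $A_i$. Terms are given by $t::=\lambda x^A.t\mid x\tuple{t_1,\dots,t_k}$, up to renaming of bound variables, and are typed by
\[
\frac{\Gamma,x:A\vdash t:B}{\Gamma\vdash\lambda x^A.t:A\impl B}
\qquad\qquad
\frac{(x:\vec B\impl p)\in\Gamma\qquad \Gamma\vdash t_i:B_i\ \text{ for all }i}{\Gamma\vdash x\tuple{t_1,\dots,t_k}:p}\,.
\]
A \emph{proof} of the sequent $\sigma=(\Gamma\Rightarrow A)$ is a term $t$ with $\Gamma\vdash t:A$. Its \emph{size} is the number of uses of the second rule, which is the number of variable occurrences. We write $s_\sigma(n)$ for the number of proofs of size at most $n$, and $s_A(n)$ if $\Gamma$ is empty. Moving hypotheses between the context and the formula does not change these numbers.

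\subsection{Growth profiles}

Write $\ell_j=\log_j n$, for $n$ large.

\begin{definition}[Profile]
A \emph{profile} is a non-increasing, eventually constant sequence $\alpha=(\alpha_0,\alpha_1,\dots)$ of non-negative rationals. Its limit is $\alpha_\infty$. Put
\[
\theta_\alpha(n)=\alpha_0\ell_1-\sum_{j\ge1}(\alpha_{j-1}-\alpha_j)\,\ell_{j+1}.
\]
A function $s$ has \emph{profile $\alpha$ and constant $C>0$} if $\frac1n\log s(n)-\theta_\alpha(n)\to\log C$.
\end{definition}

This restates \eqref{eq:law}. If $\alpha$ is lexicographically greater than $\alpha'$, then $\theta_\alpha-\theta_{\alpha'}\to\infty$. So $\alpha$ is determined by $\theta_\alpha$ up to a bounded error.

\begin{example}\label{ex:first}
The following types are discussed in \cite{ESMP}.
\begin{itemize}
\item $\mathsf{THREE}=((p\impl p)\impl p)\impl p$ has $s(n)=n(n-1)/2$. The profile is zero and $C=1$.
\item $\DNP=((((p\impl p')\impl p)\impl p)\impl p')\impl p'$. A proof that uses the outer hypothesis $k$ times has size $2k$. It chooses among $1,2,\dots,k-1$ copies of $(p\impl p')\impl p$ in turn, and finally among $k-1$ copies of $p$. Summing $(k-1)!\,(k-1)$ gives $s(n)=\lfloor n/2\rfloor!-1$. The profile is constantly $1/2$ and $C=(2\mathrm e)^{-1/2}$.
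\item The ``monster'' $\mathsf{THREE}\impl p\impl p$ of \cite{BDS}. Each step of a proof but the last either creates a copy of $p\impl p$ or uses an existing one. So proofs of size $n+1$ correspond to partitions of an $n$-element set. By the asymptotics of the Bell numbers \cite{FS}, $s(n)^{1/n}\sim n/(\mathrm e\log n)$, and the profile is $(1,0,0,\dots)$.
\end{itemize}
\end{example}

\section{Representation of solution spaces with counters}\label{sec:grammars}

\subsection{Grammars with binding}

For vectors we write $x^u=\prod_Bx[B]^{u[B]}$. Logarithms and inequalities are taken coordinatewise, and $\|\cdot\|$ is the $1$-norm.

\begin{definition}[Grammar with binding]
A \emph{grammar} has finite sets $Q$ of \emph{states} and $\mathcal B$ of \emph{sorts}, an initial state $q_0$, an initial vector $x_0\in\Nat^{\mathcal B}$ with $x_0\ge1$, and finitely many \emph{rules}. A rule $r$ has a state, an integer \emph{size} $|r|\ge1$, a \emph{usage} $u_r\in\Nat^{\mathcal B}$, and a possibly empty list of \emph{children}. Each child has a state and an \emph{increment} in $\Nat^{\mathcal B}$.

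A \emph{tree from $q$} is a finite tree labelled by rules, with matching states and with state $q$ at the root. Its size $|t|$ and usage $u(t)$ are the sums over its nodes. Given a vector $x$ at the root, the \emph{counter} $x_w$ at a node $w$ is $x$ plus the increments on the path to $w$. If $u_w$ is the usage of the rule at $w$, the \emph{weight} of $t$ is $W_t(x)=\prod_wx_w^{u_w}$. Finally,
\[
s(n)=\sum\{W_t(x_0): t\text{ a tree from }q_0,\ |t|\le n\}.
\]
\end{definition}

The counter $x_w[B]$ stands for the number of variables of sort $B$ in scope. The weight is then the number of ways of linking the variable occurrences to their binders.

\begin{definition}[Grammar of a sequent]
Let $\sigma=(\Gamma\Rightarrow p)$. The sorts are the subformulas of $\sigma$. The states are the pairs $(\mathcal A,p')$ of a set of sorts and an atom. For each formula $B=\vec B\impl p'$ in $\mathcal A$, this state has a rule of size $1$ whose usage is the unit vector at $B$. The rule has one child for each $B_i=\vec A\impl p_i$, with state $(\mathcal A\cup\{\vec A\},p_i)$. The increment of this child counts the occurrences of each formula in $\vec A$, leaving out the first occurrence of any formula not in $\mathcal A$. The initial state consists of the set of formulas of $\Gamma$ and $p$, and $x_0[B]$ is the number of declarations of $B$ in $\Gamma$, or $1$ if there is none.
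\end{definition}

The states are the stripped sequents of \cite{ESMP}. The counters record the multiplicities that decontraction restores.

\begin{lemma}[Adequacy]\label{lem:adequacy}
The grammar of $\sigma$ has $s(n)=s_\sigma(n)$.
\end{lemma}
\begin{proof}
Replace each head variable of a proof by its formula. This gives a tree $t$ of the same size. By induction on depth, at each node the state lists the formulas of the current context, and the counter of each listed formula is its number of declarations. The variables at different nodes can be chosen independently, so exactly $W_t(x_0)$ proofs give $t$.
\end{proof}

From now on we fix a grammar that has a tree from $q_0$. We delete the states that have no tree, together with the rules mentioning them, and then the unreachable states. The \emph{state graph} has one edge for each child of each rule. Its \emph{components} are its strongly connected components.

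The letter $c$ denotes constants that depend only on the grammar, and may change between occurrences. Constants in $O_M(\cdot)$ may also depend on a parameter $M$. All these constants can be computed from the data on which they depend.

\subsection{Segments, steps and runs}

A \emph{segment from $q$ to $q'$} is a tree from $q$ with at least one node and with one hole, in place of a subtree from $q'$. Its \emph{spine} is the path to the hole, and its increment $v(T)$ is the sum of the increments on the spine. Size, usage and weight are defined as for trees. The segment is \emph{cyclic} if $q=q'$. A tree is \emph{small} if no state repeats on a branch.

Let $H$ bound the number of states on a repetition-free path of the state graph. Let $N\ge2$ bound the size of all trees and segments with at most $2H$ nodes on each branch.

\begin{lemma}[Short segments]\label{lem:short}\leavevmode
\begin{enumerate}
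\item Every state has a small tree. Every tree that is not small contains a cyclic segment of size at most $N$.
\item Every non-empty path with at most $H$ edges is the spine of a segment of size at most $N$. In particular, if an edge inside a component increments $B$, so does some cyclic segment of size at most $N$ in that component.
\end{enumerate}
\end{lemma}
\begin{proof}
A tree of least size is small. In a tree that is not small, take a lowest node whose state recurs below it. The subtrees of its children are small, so its own subtree has size at most $N$. For the second item, fill the children off the path with small trees. An edge inside a component lies on a cycle with at most $H$ edges.
\end{proof}

\begin{definition}[Steps and loops]
Given $q,q',m,v$, let $Z(x)$ be the sum of $W_T(x)$ over the segments from $q$ to $q'$ of size $m$ and increment $v$. It is a polynomial with coefficients in $\Nat$. A \emph{step} is a tuple $e=(q,q',m,v,u)$ such that the coefficient $\kappa_e$ of $x^u$ in $Z$ is non-zero. We write $|e|$, $v_e$, $u_e$ for $m$, $v$, $u$. The \emph{gain} of $e$ at a positive vector $x$ is
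\[
g_e(x)=\log\kappa_e+u_e\cdot\log x .
\]
A \emph{loop} is a step with $q=q'$.
\end{definition}

\begin{lemma}[Steps]\label{lem:steps}\leavevmode
\begin{enumerate}
\item We have $\|u_e\|,\|v_e\|\le c|e|$. For $1\le x\le x'$,
\[
0\le g_e(x)\le g_e(x')\le g_e(x)+c|e|\,\|\log x'-\log x\|.
\]
\item A segment $T$ from $q$ to $q'$ gives a step $(q,q',|T|,v(T),u(T))$, called \emph{the step of $T$}. Every step is obtained from such a step by possibly lowering the usage.
\item Adding the sizes, increments and usages of consecutive steps $e_1,\dots,e_k$ gives a step $e$ with $g_e(x)\ge\sum_ig_{e_i}(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item is immediate. For the second, $x^{u(T)}$ occurs in $W_T(x)$ and is divisible by every other monomial occurring there. For the third, a segment has at most one factorization into segments of prescribed sizes, and $W_T(x+v)$ dominates $W_T(x)$ coefficientwise. Hence $\kappa_e\ge\prod_i\kappa_{e_i}$.
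\end{proof}

A \emph{run} $R$ is a sequence of consecutive steps starting from $q_0$. Its size $|R|$ is the sum of their sizes. Its counter starts at $x_0$ and is raised by $v_e$ after each step $e$. Its gain is the sum of the gains of its steps, each taken at the counter reached before the step.

\begin{lemma}[Runs give trees]\label{lem:runs}
$\log s(|R|+N)\ge\gain(R)-\log(|R|+N)$.
\end{lemma}
\begin{proof}
For each step choose a segment with the same states, size and increment, and compose the segments. Different choices give different segments, whose total weight at $x_0$ is at least $\exp\gain(R)$. Fill the hole with a fixed small tree. This does not lower the weight, and a tree of size $k$ arises from at most $k$ segments.
\end{proof}

If there is no loop, all trees are small and $s$ is eventually constant. In Sections~\ref{sec:schedules} and~\ref{sec:convergence} we assume that there is a loop. By Lemma~\ref{lem:short}, there is then one of size at most $N$.

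\section{Schedules}\label{sec:schedules}

A schedule is an idealized run in which loops are used in real amounts and several at a time. We show that the best schedule determines $s(n)$ up to an arbitrarily small exponential factor.

\begin{definition}[Chains and schedules]
A \emph{chain} $\pi$ is a sequence of distinct components $K_0\ni q_0,K_1,\dots,K_k$, with a chosen edge from each to the next. Let $b_i$ be $x_0$ plus the increments of the first $i$ chosen edges. A loop has \emph{stage} $i$ if its state is in $K_i$.

An \emph{$M$-schedule} $S$ along $\pi$ is a finite sequence of \emph{rounds} of non-decreasing stages. A round of stage $i$ gives a real \emph{multiplicity} $m_e\ge0$ to each loop $e$ of stage $i$ and size at most $M$. It has size $\sum_em_e|e|$ and increment $v=\sum_em_ev_e$. If $a$ is the total increment of the earlier rounds, the counter during the round is $x(z)=b_i+a+zv$ for $0\le z\le1$, and the gain of the round is
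\[
\int_0^1\sum_em_e\,g_e(x(z))\,dz .
\]
The size $|S|$ and $\gain(S)$ are the sums over the rounds. For real $n>0$, let $F^\pi_M(n)$ be the supremum of the gains of the $M$-schedules of size $n$ along $\pi$. Let $F_M(n)$ be its maximum over the chains that have a loop of size at most $M$.
\end{definition}

Splitting a round into two proportional rounds changes neither size nor gain. Let $\lambda S$ be the result of multiplying all multiplicities by $\lambda>0$. Its counters are at least $\min(1,\lambda)$ times those of $S$, so Lemma~\ref{lem:steps} gives
\begin{equation}\label{eq:scaling}
\gain(\lambda S)\ge\lambda\gain(S)-c\lambda|S|\max\bigl(0,\log(1/\lambda)\bigr).
\end{equation}

\subsection{From schedules to trees}

\begin{proposition}[Lower bound]\label{prop:lower}
For $M\ge N$, we have $\log s(n+O_M(\sqrt n))\ge F_M(n)-O_M(\sqrt n\log n)$.
\end{proposition}
\begin{proof}
Let $S$ have size $n$. Splitting rounds if necessary, cut $S$ into $O(\sqrt n)$ consecutive blocks, each of size at most $\sqrt n$ and within one stage. Let $x^j$ be the counter at the start of block $j$, the final counter being the last term of this sequence. Let $m^j_e$ be the total multiplicity of $e$ in block $j$. The gain of that block is at most
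\[
\sum_em_e^j\,g_e(x^j)+c\sqrt n\,\|\log x^{j+1}-\log x^j\|.
\]
Counters increase and are $O(n)$. So the last terms telescope, with sum $O(\sqrt n\log n)$.

Form a run that takes $\lceil m_e^j\rceil$ copies of each loop $e$ for block $j$. Connect these groups of copies by $O_M(\sqrt n)$ steps of size at most $N$, passing between components through the edges of the chain. The run has size at most $n+O_M(\sqrt n)$. Its counter is at least $x^j$ throughout the part made for block $j$, so its gain is at least $\sum_{j,e}m^j_eg_e(x^j)$. Now apply Lemma~\ref{lem:runs}.
\end{proof}

\subsection{From trees to schedules}

\begin{lemma}[Skeletons]\label{lem:skeleton}
Let $n\ge M$. Every tree of size at most $n$ is obtained from a tree with at most $cn/M$ nodes, its \emph{skeleton}, by inserting directly above each node at most one cyclic segment of size at most $M$.
\end{lemma}
\begin{proof}
Going from the leaves to the root, mark a node if it and the unmarked nodes connected to it from below have total size above $M$. This marks at most $n/M$ nodes. Mark also the root and the lowest common ancestors of marked nodes. At most $3n/M$ nodes are now marked, and they go into the skeleton. The unmarked nodes form at most $cn/M$ connected parts of size at most $M$. Each part is a tree, or a segment with a marked node in its hole.

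Process each part from its root. At a node of state $q$, choose a lowest node $w$ of state $q$ in its subtree. If the current node is on the spine of the part, choose $w$ instead as the lowest position of state $q$ on the spine, the hole included. What lies between the current node and $w$ is empty or is a cyclic segment, to be inserted above $w$. If $w$ is the hole, stop. Otherwise add $w$ to the skeleton and process its children in the part.

Among the added nodes, no state repeats along the spine, nor along a branch off the spine. So each part adds at most $c$ nodes.
\end{proof}

\begin{proposition}[Upper bound]\label{prop:upper}
For $M\ge N$,
\[
\log s(n)\le F_{|Q|M}(n)+cn\,\frac{\log M}{M}+O_M(\sqrt n\log n),
\]
where $c$ does not depend on $M$.
\end{proposition}
\begin{proof}
Let $n\ge M$.

\smallskip\noindent\emph{1. One pattern carries the count.}
A \emph{pattern} is a tree from $q_0$ with at most $cn/M$ nodes, with a loop $e_w$ of size at most $M$ chosen at the state $q_w$ of each node $w$, such that the total size is at most $n$. The loop may be absent; it then has size, increment and gain $0$. Let $x_w$ and $y_w=x_w+v_{e_w}$ be the counters before and after the loop. Thus $x_w=x_0$ at the root, and for a child $w'$ of $w$, the counter $x_{w'}$ is $y_w$ plus the increment of the edge. With $r_w$ the rule at $w$ and $u_w$ its usage, put
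\[
V=\sum_w\bigl(g_{e_w}(x_w)+u_w\cdot\log y_w\bigr).
\]
Group the decompositions of Lemma~\ref{lem:skeleton} by their skeleton and by the sizes and increments of the inserted segments. Expanding the polynomials $Z$ into monomials gives $s(n)\le\sum\exp V$, the sum being over all patterns. There are at most $M^c$ loops of size at most $M$, hence at most $M^{cn/M}$ patterns. Fix a pattern with
\begin{equation}\label{eq:pattern}
V\ge\log s(n)-cn(\log M)/M .
\end{equation}

\smallskip\noindent\emph{2. A potential.}
Let $\vartheta$ be the maximum of $g_e(y_w)/|e|$ over all nodes $w$ and all loops $e$ of size at most $M$ whose state is equal to or reachable from $q_w$. Let it be attained at $w^*$ and $e^*$. We have $0\le\vartheta=O_M(\log n)$. Put
\[
\varphi(q,x)=\max\{u(t)\cdot\log x-\vartheta|t| : t\text{ a small tree from }q\}.
\]
For $1\le x\le x'$ we have $0\le\varphi(q,x')-\varphi(q,x)\le c\|\log x'-\log x\|$. Also $|\varphi|=O_M(\log n)$ at all the counters that occur. With $w'$ ranging over the children of $w$, define
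\[
\chi_w=g_{e_w}(x_w)-\vartheta|e_w|,\qquad
\psi_w=u_w\cdot\log y_w-\vartheta|r_w|+\sum_{w'}\varphi(q_{w'},y_w)-\varphi(q_w,y_w).
\]
Since $x_w\le y_w$, we have $\chi_w\le0$. We also have $\psi_w\le0$. Indeed, apply $r_w$ to small trees that attain the values $\varphi(q_{w'},y_w)$. By Lemma~\ref{lem:short}, the resulting tree $t$ can be made small by repeatedly removing cyclic segments $T$ of size at most $N\le M$. Each satisfies $u(T)\cdot\log y_w\le\vartheta|T|$, by the definition of $\vartheta$ applied to the step of $T$. Hence $u(t)\cdot\log y_w-\vartheta|t|\le\varphi(q_w,y_w)$, as claimed.

Let $n_0\le n$ be the size of the pattern. Summing over the nodes gives
\[
V-\vartheta n_0=\sum_w(\chi_w+\psi_w)+\varphi(q_0,y_{\rm root})+\sum_{\text{edges }ww'}\bigl(\varphi(q_{w'},y_{w'})-\varphi(q_{w'},y_w)\bigr).
\]
On each edge $y_w\le y_{w'}\le cMy_w$, so each term of the last sum is at most $c\log M$. Let $P$ be the path from the root to $w^*$, and put $\Delta=-\sum_{w\in P}(\chi_w+\psi_w)\ge0$. Dropping the non-positive terms off $P$, we obtain
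\begin{equation}\label{eq:V}
V\le\vartheta n-\Delta+cn(\log M)/M+O_M(\log n).
\end{equation}

\smallskip\noindent\emph{3. A run along $P$.}
For each $w\in P$ in turn, take the loop $e_w$. If $w\ne w^*$, follow it by the step of this segment: the rule $r_w$, with the hole at the next node $w'$ of $P$, and with small trees optimal for $\varphi(\cdot,y_w)$ at the other children. After $e_{w^*}$, go to the state of $e^*$ by at most $H$ steps, each coming from a segment of size at most $N$ with a one-edge spine.

This run $R$ has size at most $n+cn/M$, and along $P$ it has the counters $x_w,y_w$. For the step made from $r_w$, the gain minus $\vartheta$ times the size is at least
\[
\psi_w+\varphi(q_w,y_w)-\varphi(q_{w'},y_w)\ \ge\ \psi_w+\varphi(q_w,y_w)-\varphi(q_{w'},y_{w'}).
\]
The potentials telescope, and therefore
\begin{equation}\label{eq:R}
\gain(R)-\vartheta|R|\ge-\Delta-O_M(\log n).
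\end{equation}

\smallskip\noindent\emph{4. From the run to a schedule.}
The steps of $R$ that change component come from single edges. These edges define a chain that ends in the component of $e^*$. Cut the other steps into $O(\sqrt n)$ blocks of at most $\sqrt n$ consecutive steps, each block within one component. Let $x^j$ be the counter of $R$ at the start of block $j$, followed as before by the final counter.

By repeatedly removing cycles, split each block into closed sequences of at most $|Q|$ steps and a remainder of fewer than $|Q|$ steps. By Lemma~\ref{lem:steps}, each closed sequence composes to a loop of size at most $|Q|M$. Make one round out of these loops. If the remainder increments a sort, then so does an edge inside the component, and hence so does a loop of size at most $N$ in it. Add $O_M(1)$ copies of such loops, enough to make the increment of the round at least that of the block.

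The sizes of the round and the block differ by $O_M(1)$. By induction on $j$, the counter of the schedule is at least $x^j$ throughout round $j$. So the gain of this round is at least the gain of block $j$ minus
\[
O_M(\sqrt n)\,\|\log x^{j+1}-\log x^j\|+O_M(\log n).
\]
The boundedly many steps that change component have gain $O_M(\log n)$. Summing, and using \eqref{eq:R}, we get a $|Q|M$-schedule $S$ with $|S|=|R|+O_M(\sqrt n)$ and
\begin{equation}\label{eq:S}
\gain(S)-\vartheta|S|\ge-\Delta-O_M(\sqrt n\log n).
\end{equation}

\smallskip\noindent\emph{5. Adjusting the size.}
If $|S|<n$, append a round that uses only $e^*$ and brings the size to $n$. The counter in this round is at least $y_{w^*}$, so \eqref{eq:S} still holds. Now $\lambda=n/|S|$ satisfies $0\le\log(1/\lambda)\le c/M+O_M(n^{-1/2})$. By \eqref{eq:scaling} and \eqref{eq:S}, and since $\lambda\Delta\le\Delta$,
\[
F_{|Q|M}(n)\ge\gain(\lambda S)\ge\vartheta n-\Delta-cn/M-O_M(\sqrt n\log n).
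\]
Together with \eqref{eq:pattern} and \eqref{eq:V}, this proves the proposition.
\end{proof}

\section{The growth law}\label{sec:law}

\subsection{The profile of a chain}\label{sec:convergence}

Fix $M\ge N$ and a chain $\pi$ whose set $E_0$ of loops of size at most $M$ is not empty. For $E\subseteq E_0$, put
\[
D(E)=\{(i,B):\text{some }e\in E\text{ of stage at most }i\text{ has }v_e[B]>0\}.
\]
For a loop $e$ of stage $i$ and a set $D$ of pairs, the \emph{density} of $D$ in $e$ is
\[
d_e(D)=\frac1{|e|}\sum_{B:\,(i,B)\in D}u_e[B].
\]

\begin{definition}[Profile of a chain]\label{def:chainprofile}
For $j\ge0$, put
\[
D_j=D(E_j),\qquad\alpha_j=\max_{e\in E_j}d_e(D_j),\qquad E_{j+1}=\{e\in E_j:d_e(D_j)=\alpha_j\}.
\]
\end{definition}

The sets $E_j$ are non-empty, and $E_j$, $D_j$ and $\alpha_j$ are all non-increasing in $j$. They are constant from the first $h$ with $E_{h+1}=E_h$ onwards. So $\alpha$ is a profile.

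\begin{proposition}[Convergence]\label{prop:convergence}
The function $f(n)=F^\pi_M(n)/n-\theta_\alpha(n)$ has a finite limit, with a computable modulus of convergence.
\end{proposition}
\begin{proof}
In this proof, constants may depend on $M$. The terms $o(1)$ are explicit functions of $n$ that do not depend on the schedule.

\smallskip\noindent\emph{1. Levels.}
The \emph{level} of a loop is the largest $j\le h$ with $e\in E_j$. The level of a pair $(i,B)\in D_0$ is the largest $j\le h$ with $(i,B)\in D_j$. It equals the largest level of a loop of stage at most $i$ that increments $B$. If $(i,B)\notin D_0$, the counter of $B$ equals $b_i[B]$ throughout stage $i$.

Put $\tau_j=\ell_{j+1}$ for $j<h$, and $\tau_h=1$. We shall measure loops and counters of level $j$ in units of $n/\tau_j$. For $e$ of stage $i$, let
\[
\gamma_e=\frac1{|e|}\sum_{B:\,(i,B)\in D_0}u_e[B]\log\frac{n}{\tau_{\lev(i,B)}}
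=d_e(D_0)\,\ell_1-\sum_{j=1}^h\bigl(d_e(D_{j-1})-d_e(D_j)\bigr)\ell_{j+1}.
\]
If $e$ has level $h$, then $d_e(D_j)=\alpha_j$ for all $j$, so $\gamma_e=\theta_\alpha(n)$. If $e$ has level $j<h$, then $d_e(D_k)=\alpha_k$ for $k<j$, and $\delta_e=\alpha_j-d_e(D_j)$ is positive. In that case
\[
\theta_\alpha(n)-\gamma_e=(\delta_e+o(1))\,\tau_j .
\]

\smallskip\noindent\emph{2. Normalization.}
Given $n$ and a schedule $S$, write each multiplicity as $m_e=\mu_en/\tau_{\lev e}$. In stage $i$, put $\xi[B]=x[B]\,\tau_{\lev(i,B)}/n$ if $(i,B)\in D_0$, and $\xi[B]=b_i[B]$ otherwise. Then $g_e(x)=g_e(\xi)+|e|\gamma_e$. Hence $X_n(S)=(\gain(S)-\theta_\alpha(n)|S|)/n$ satisfies
\begin{equation}\label{eq:X}
X_n(S)=\sum_{\text{rounds}}\Bigl(\sum_e\frac{\mu_e}{\tau_{\lev e}}\int_0^1g_e(\xi(z))\,dz-\sum_{\lev e<h}\mu_e|e|\,(\delta_e+o(1))\Bigr).
\end{equation}
We have $f(n)=\sup_{|S|=n}X_n(S)$. By \eqref{eq:scaling},
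\begin{equation}\label{eq:Xscaling}
X_n(\lambda S)\ge\lambda X_n(S)-c\,(\lambda|S|/n)\max\bigl(0,\log(1/\lambda)\bigr).
\end{equation}

Let $\omega$ be the sum of the $\mu_e$ over all rounds and all loops of level below $h$. For $(i,B)\in D_0$, let $\bar\xi[B]$ be the part of $\xi[B]$ produced by loops of the same level as $(i,B)$. It is a sum of terms $\mu_ev_e[B]$, with a factor $z$ for the current round, and so it depends only on the numbers $\mu_e$ and not on $n$. The rest of $\xi[B]$ comes from $b_i$ and from loops of lower level. Therefore
\begin{equation}\label{eq:xi}
\bar\xi[B]\le\xi[B]\le\bar\xi[B]+o(1)(1+\omega).
\end{equation}

If $|S|=n$, then $\sum\mu_e|e|/\tau_{\lev e}=1$, the sum being over all rounds and loops. It follows that $\xi=O(1+\omega)$. So \eqref{eq:X} gives, for some $\delta>0$ and all large $n$,
\begin{equation}\label{eq:coercive}
X_n(S)\le O(\log(2+\omega))-\delta\omega .
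\end{equation}
In particular $f$ is bounded above for large $n$.

\smallskip\noindent\emph{3. Seeding the counters.}
For $0<\eta\le1/2$, let $S^\eta$ be $S$ with a new round at the start of each stage, in which every loop of that stage has $\mu_e=\eta$. Let $(i,B)\in D_0$. Some loop of stage at most $i$ and of the same level as $(i,B)$ increments $B$. Hence $\bar\xi[B]\ge z\eta$ during the new round of stage $i$. During the old rounds of that stage, $\bar\xi[B]$ exceeds its value in $S$ by at least $\eta$. Since $\log z$ is integrable, the new rounds contribute at least $-O(\eta\log(1/\eta))$ to \eqref{eq:X}.

Take for $S$ a single round of size $n$ that uses one loop of level $h$. Then $X_n(S^{1/2})\ge-O(1)$ and $n\le|S^{1/2}|=O(n)$. By \eqref{eq:Xscaling}, $f$ is also bounded below for large $n$.

\smallskip\noindent\emph{4. Changing the scale.}
Fix $\eta$, and let $n$ and $n'$ both be large in terms of $\eta$. Choose $S$ of size $n$ with $X_n(S)\ge f(n)-\eta$. By \eqref{eq:coercive} and the lower bound on $f$, we have $\omega=O(1)$. Let $S'$ be the schedule that has, at scale $n'$, the same numbers $\mu_e$ as $S^\eta$ has at scale $n$. The loops of level below $h$ take a fraction $o(1)$ of the size at either scale, so $|S'|=n'(1+O(\eta))$.

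Compare \eqref{eq:X} for $X_n(S)$ and for $X_{n'}(S')$. In an old round, let $\xi$ and $\xi'$ be the two normalized counters. By \eqref{eq:xi} and Step~3, we have $\xi'\ge\xi$, $\xi'\ge\eta$ and $\xi=O(1)$. So the terms for loops of level $h$ do not decrease. A loop of lower level contributes at most $\mu_e(o(1)-|e|\delta_e)$ to $X_n(S)$. It contributes at least $\mu_e(-o(1)\log(1/\eta)-|e|\delta_e)$ to $X_{n'}(S')$. Since $\omega=O(1)$, the total loss from these loops is at most $\eta$ when $n$ and $n'$ are large. Adding the new rounds gives
\[
X_{n'}(S')\ge f(n)-O(\eta\log(1/\eta)).
\]
Rescale $S'$ to size exactly $n'$. As $f$ is bounded, \eqref{eq:Xscaling} yields $f(n')\ge f(n)-O(\eta\log(1/\eta))$.

The roles of $n$ and $n'$ can be exchanged, so $f$ satisfies the Cauchy criterion. The constants, and the threshold for $n$ and $n'$, are computable from the grammar, $M$ and $\eta$.
\end{proof}

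\subsection{The main theorem}

\begin{theorem}[Growth law for grammars with binding]\label{thm:main}
For every grammar that has a tree from its initial state, $s$ has a profile $\alpha$ and a constant $C>0$. Both are computable from the grammar, $C$ to any prescribed precision. If there is a loop, $\alpha$ is the lexicographically greatest profile of a chain, taken with loops of size at most $|Q|N$.
\end{theorem}
\begin{proof}
Without loops, $\alpha=0$ and $C=1$. Otherwise let $M\ge N$, and let $\alpha^M$ be the greatest profile of a chain for loops of size at most $|Q|M$. There are finitely many chains. So Proposition~\ref{prop:convergence} gives a real $\lambda_M$ with
\[
F_{|Q|M}(n)/n=\theta_{\alpha^M}(n)+\lambda_M+o(1).
\]
Replacing $n$ by $n-O_M(\sqrt n)$ changes $n\theta_{\alpha^M}(n)$ by $O_M(\sqrt n\log n)$. Hence Propositions~\ref{prop:lower} and~\ref{prop:upper} give
\[
\lambda_M-o(1)\ \le\ \frac{\log s(n)}n-\theta_{\alpha^M}(n)\ \le\ \lambda_M+c\,\frac{\log M}M+o(1).
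\]
The middle expression is bounded for every $M$, so $\alpha^M$ does not depend on $M$. Its upper and lower limits differ by at most $c(\log M)/M$ for every $M$, so it converges.

The constant $c$ is computable, and for each $M$ so are the rates of the terms $o(1)$. Given $\varepsilon>0$, we can therefore compute an $n$ at which the middle expression is within $\varepsilon$ of its limit, and then evaluate $s(n)$.
\end{proof}

The same law holds for the total weight $a(n)=s(n)-s(n-1)$ of the trees of size exactly $n$, once periodicity is taken into account.

\begin{corollary}[Exact sizes]
On each residue class modulo $N!$, either $a(n)$ is eventually $0$, or it has a computable profile and constant along that class.
\end{corollary}
\begin{proof}
Record in each state the size of the subtree modulo $N!$. This gives a grammar whose function $s'(n)$ sums the weights of the trees of size at most $n$ in the given class. If $s'$ is bounded, we are in the first case. Otherwise, let $n$ be in the class. A tree of the class with size in $(N,n]$ contains a cyclic segment of the original grammar whose size divides $N!$. Repeating this segment pads the tree to size $n$ without lowering its weight. The tree is recovered from the result and the two ends of the inserted part. So $s'(n)-O(1)\le n^2a(n)\le n^2s'(n)$, and Theorem~\ref{thm:main} applies to $s'$.
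\end{proof}

\subsection{Computing the profile of a sequent}

\begin{lemma}\label{lem:leading}
In Definition~\ref{def:chainprofile}, restricting $E_0$ to steps of cyclic segments changes none of the $D_j$ and $\alpha_j$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:steps}, each loop $e$ comes from such a step $e'$ by lowering the usage. Thus $v_{e'}=v_e$ and $d_{e'}\ge d_e$. By induction on $j$, if $e\in E_j$ then $e'\in E_j$.
\end{proof}

\begin{theorem}[Growth law for proofs]\label{thm:sequents}
For every provable sequent $\sigma$, the function $s_\sigma$ has a profile $\alpha$ and a constant $C>0$. The profile is computable from $\sigma$ in polynomial space, and $C$ is computable from $\sigma$ to any prescribed precision.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:adequacy} and Theorem~\ref{thm:main}, only the space bound remains. Let $\sigma$ have $k$ subformulas. Sets of formulas only grow along a path, so we can take $H=k(k+1)$. Then $|Q|N$ has polynomially many digits, and chains have descriptions of polynomial length.

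We can test in polynomial space whether there is a tree or segment with given states, size $m$, usage and increment, all numbers being in binary. This is the usual halving argument \cite{LSH}. A tree has a node whose removal leaves trees and at most one segment, each of size at most $m/2$. A segment has a node on its spine whose removal leaves trees and at most two segments, the latter of size at most $m/2$. Trying all splittings of the data gives a recursion of depth $O(\log m)$, with polynomial storage at each level. The same test decides which states have trees and which are reachable from which.

Now enumerate the chains, keeping the greatest profile found so far. For each chain, compute the $D_j$ and $\alpha_j$ successively, by enumerating the data of the cyclic segments of size at most $|Q|N$ (Lemma~\ref{lem:leading}). Membership in $E_j$ is checked against the stored $D_i$ and $\alpha_i$ for $i<j$. The $D_j$ decrease inside a set of polynomial size, and once $D_{j+1}=D_j$, the sequences $D_j$ and $\alpha_j$ are constant from there on. So polynomially many iterations suffice.
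\end{proof}

Even deciding whether $\alpha_0>0$ is \textsc{PSpace}-hard, because provability is \cite{Sta}. For $p$ not occurring in $A$, consider the sequent $z:p,\ f:A\impl((p\impl p)\impl p)\impl p\Rightarrow p$. If $A$ is unprovable, its only proof is $z$. Otherwise it has at least $k^k$ proofs of size $O(k)$.

\section{Application: the growth of solution spaces}\label{sec:applications}

\subsection{Which profiles occur}

Deep logarithms already appear in familiar types.

\begin{example}
Let $P_0=p\impl p$ and $P_{k+1}=(P_k\impl p)\impl p$. The type $P_0\impl p\impl p$ is that of the Church numerals, and $P_1\impl p\impl p$ is the monster. For $k\ge1$, the type $P_k\impl p\impl p$ has
\[
s(n)^{1/n}\sim C_k\,\frac n{\log_kn}.
\]
To see this, declare each of $P_0,\dots,P_k$ and $p$ from the start. The new count $s'$ satisfies $s'(n-k)\le s(n)\le s'(n)$, so it has the same profile and constant. There is now a single state, and the rule that uses $P_j$ increments $P_{j-1}$ if $j>0$. For $j\le k$, the set $E_j$ consists of the loops built from the rules for $P_0,\dots,P_{k-j}$, and $D_j$ of the sorts $P_0,\dots,P_{k-j-1}$. Thus $\alpha_j=1$ for $j<k$, and $\alpha_k=0$.
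\end{example}

\begin{theorem}[Range of the growth law]\label{thm:range}
A profile $\alpha$ is the profile of a provable formula if and only if $\alpha_0\le1$ and $\alpha_\infty<1$.
\end{theorem}
\begin{proof}
\emph{Necessity.} In the grammar of a sequent $\|u(T)\|=|T|$, so all densities are at most $1$. Suppose that $\alpha_h=1$ for some chain. Then every loop in $E_h$ is the step of a segment, and every formula it uses is incremented by a loop in $E_h$. Let $B$ be a longest formula used by a loop in $E_h$. A rule that increments $B$ uses a formula having $B$ as a proper subformula. So some loop in $E_h$ uses a longer formula, a contradiction.

\emph{Sufficiency.} Put $\alpha_{-1}=1$, and let $h\ge0$ be least with $\alpha_h=\alpha_\infty$. Then $\alpha_{h-1}>\alpha_h$, so $\alpha_j>0$ for $j<h$. Let $L\ge2$ be a common denominator of the $\alpha_j$. Draw $h+1$ directed cycles $\Pi_0,\dots,\Pi_h$ of $L$ arcs each. Their vertices are atoms, and they share only the vertex $p$. Give each arc a \emph{grade} in $\{-1,\dots,h\}$, so that for $0\le i\le h$ the fraction of arcs of $\Pi_j$ with grade at least $i$ is
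\[
\alpha_i\quad\text{if }i<j\text{ or }j=h,\qquad\qquad 0\quad\text{otherwise.}
\]
This is possible since $\alpha$ is non-increasing and $\alpha_0\le1$. Each $\Pi_j$ has an arc of grade exactly $j-1$: for $j<h$ because $\alpha_{j-1}>0$, and for $j=h$ because $\alpha_{h-1}>\alpha_h$. Call one such arc \emph{special}.

Assign a formula to each arc from $p'$ to $p''$, in order of decreasing grade. It is $p''\impl p'$ if the arc is not special. For the special arc of $\Pi_j$ it is $(\vec Y_j\impl p'')\impl p'$, where $\vec Y_j$ lists the formulas of all arcs of grade $j$. Different arcs get different formulas. Let $\Gamma$ declare each of these formulas once, together with $z:p$.

The state graph of $\Gamma\Rightarrow p$ is the union of the cycles, so there is a single chain. The arcs of a cyclic segment make up whole cycles, and $\Pi_j$ increments exactly the formulas of grade $j$. Use Lemma~\ref{lem:leading} and induction on $j\le h$. Suppose that $E_j$ consists of the loops made of $\Pi_j,\dots,\Pi_h$. Then $D_j$ consists of the formulas of grade at least $j$. For $j<h$, its density is $0$ in $\Pi_j$ and $\alpha_j>0$ in the later cycles. So the maximum is $\alpha_j$, and $E_{j+1}$ is as required. For $j=h$ the density is $\alpha_h$, and the procedure becomes stationary. Hence the profile is $\alpha$.
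\end{proof}

\subsection{What cannot be computed}

Theorem~\ref{thm:sequents} determines $s_A(n)$ up to a factor $\exp(o(n))$. One might hope for an effective formula up to a constant factor. The next theorem excludes this for every notation in which comparison with $\lfloor n/2\rfloor!$ is decidable. We use the theorem of Davis, Putnam, Robinson and Matiyasevich: it is undecidable whether a polynomial with integer coefficients has a zero in the natural numbers \cite{Mat}.

\begin{theorem}[Undecidability of the order of growth]\label{thm:undec}
It is undecidable whether $s_A(n)=O(\lfloor n/2\rfloor!)$, equivalently whether $s_A(n)=O(s_{\DNP}(n))$. This holds even for formulas $A$ of rank at most $3$ that are known to satisfy $s_A(n)^{1/n}\sim(n/2\mathrm e)^{1/2}$.
\end{theorem}
\begin{proof}
Let $U\in\mathbb Z[x_1,\dots,x_d]$, and choose an integer $k\ge\max(2,2\deg U)$. Put
\[
\Lambda=K(1+x_1+\dots+x_d),\qquad P=\Lambda^k+1-U^2 ,
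\]
where the integer $K\ge1$ is so large that $P$ has no negative coefficient. For $x\in\Nat^d$, put $\rho(x)=P(x)^{1/k}$. Always $\rho\le\Lambda+1$, and $\rho(x)>\Lambda(x)$ if and only if $U(x)=0$.

\smallskip\noindent\emph{An automaton.}
It has counters $x_1,\dots,x_d$, initially $0$, a counter $y$, initially $1$, and a counter that is constantly $1$. The weight of a transition is the value of a specified counter before the transition is taken. There are two states $\iota$ and $o$, and the following transitions, all intermediate states being fresh.
\begin{enumerate}
\item A path of $K$ transitions from $\iota$ to $o$. For each $i$, a cycle of $K$ transitions at $\iota$, the last of which increments $x_i$. All of these have weight $1$.
\item For each monomial of $P$, repeated according to its coefficient, a cycle of $k$ transitions at $o$. Their weights are among $1,x_1,\dots,x_d$ and multiply to the monomial.
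\item A self-loop of weight $y$ at $o$ and at each state of the cycles of item~2.
\end{enumerate}
Every transition of items 2 and 3 increments $y$. Let $b(n)$ be the sum, over the paths of length $n$ from $\iota$ to $o$, of the product of the weights.

\smallskip\noindent\emph{The formula.}
Take an atom for each state and each counter. Declare $z:o$, and one variable each for the atom $y$ and for the atom of the constant counter. For a transition from $q$ to $q'$ whose weight is the counter $w$ and which increments the counters $\vec w'$, declare a variable of type
\[
w\impl(\vec w'\impl q')\impl q .
\]
Let $A$ be the formula with these hypotheses and with conclusion $\iota$. It has rank at most $3$. A proof follows a path from $\iota$ to $o$ and ends with $z$. At each transition it picks one of the variables of type $w$ in scope, and their number is the current value of that counter. So $A$ has $b(n)$ proofs of size $2n+1$, and none of even size.

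\smallskip\noindent\emph{The count.}
A path first reaches $o$ after $\Lambda(x)$ transitions, where $x$ is the value of the counters at that time. There are $d^j$ such beginnings with $x_1+\dots+x_d=j$. Put $r=n-\Lambda(x)$. A self-loop taken as the $i$-th of the remaining $r$ transitions has weight $i$. If there are $m$ other transitions, their total weight is $\rho^m$ when $k$ divides $m$, and $0$ otherwise. The continuations therefore have total weight
\[
Y(r,\rho)=\frac1k\sum_{\zeta^k=1}\ \prod_{i=1}^r(i+\zeta\rho),
\qquad\text{and}\qquad r!\le Y(r,\rho)\le\prod_{i=1}^r(i+\rho).
\]
From $\rho\le\Lambda+1$ we get $Y\le(n+1)!/(\Lambda+1)!$. Since $\Lambda=K(j+1)\ge j$, this gives
\[
(n-K)!\le b(n)\le\mathrm e^d(n+1)!\qquad(n\ge K).
\]
Hence $s_A(n)^{1/n}\sim(n/2\mathrm e)^{1/2}$ for every $U$.

If $U$ has no zero, then $\rho\le\Lambda$ everywhere and $Y\le n!/\Lambda!$. So $b(n)\le\mathrm e^dn!$, and $s_A(n)=O(\lfloor n/2\rfloor!)$.

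If $U(x)=0$, fix this $x$. By Gauss's product formula, $\prod_{i\le r}(i+t)/(r!\,r^t)\to1/\Gamma(1+t)$ for every complex $t$. The term $\zeta=1$ thus dominates, and $Y(r,\rho)\sim r!\,r^\rho/(k\,\Gamma(1+\rho))$. So $b(n)/n!$ is eventually at least a positive multiple of $n^{\rho-\Lambda}$, which tends to infinity.

Therefore $s_A(n)=O(\lfloor n/2\rfloor!)$ if and only if $U$ has no zero in $\Nat^d$. The reformulation with $\DNP$ follows from Example~\ref{ex:first}.
\end{proof}

\section{Final remarks}\label{sec:final}

\textbf{Contribution.} The growth of the set of proofs of any implicational formula can be read off a finite description of proof search, provided that this description keeps track of repeated hypotheses. We have found the form of the answer, its exact range, and a point beyond which it cannot be computed. Theorem~\ref{thm:main} uses nothing specific to simple types. It also covers the size that counts abstractions, and the terms, up to renaming, of any finite many-sorted signature with binders in which every constructor has positive size.

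\medskip
\textbf{Related work.} Counting inhabitants begins with Ben-Yelles \cite{BY}; see \cite{Hin}. Hirokawa \cite{Hir} proved that deciding whether there are infinitely many is \textsc{PSpace}-complete. Zaionc \cite{Zai} computed their number as a least fixed point, and David and Zaionc \cite{DZ} extended the count to other propositional logics. The treatment through solution spaces is in \cite{ESMP,ESMP19}. In these results the count is a natural number or $\infty$. The grammars of Takahashi, Akama and Hirokawa \cite{TAH} are finite when hypotheses of the same formula are identified. Our state graph is a grammar of that kind, and the counters undo the identification.

Counting by size has been studied for particular classes of terms with binders. For closed untyped terms, David et al.\ \cite{DGK} and Bodini et al.\ \cite{BGGJ} gave upper and lower bounds that are at least an exponential factor apart, and in which $n/\log n$ already appears. For some individual families, much finer estimates than ours are known; recent examples are \cite{Bod,Mon}. We know of no earlier growth law for all simple types.

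Several of our tools are standard. The potential in Proposition~\ref{prop:upper} is the usual certificate for a maximum cycle mean \cite{BCOQ}, applied here to trees with changing weights. Passing repeatedly to the optimal cycles is familiar from the max-plus asymptotics of eigenvalues \cite{ABG}. Reductions from Hilbert's tenth problem to weighted automata are classical \cite{Kro}, and the big-O problem for such automata is studied in \cite{CKMP}. There the comparison is made word by word, whereas Theorem~\ref{thm:undec} compares only the totals for each size.

\medskip
\textbf{Only seemingly related work.} Scales built from factorials and iterated logarithms also describe the codimension growth of polynilpotent varieties of Lie algebras \cite{Pet}. There they come from iterated exponential generating functions, while our argument uses no generating function in the size.

\medskip
\textbf{Future work.} Our method gives no practical algorithm for $C$, and we do not know whether equality of two such constants is decidable. There is room between the factor $\exp(o(n))$ left open by Theorem~\ref{thm:sequents} and the constant factor excluded by Theorem~\ref{thm:undec}. We also leave open whether one can decide that two formulas have the same number of proofs of every size.

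\end{document}
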